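\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,includeheadfoot,left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\DeltaP}{\Delta_{\mathrm{PDE}}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\St}{\widetilde{\Sigma}}

\numberwithin{equation}{section}

\title{Algebraic criteria for well-posedness of \\ two-point initial-boundary value problems}
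\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which two-point boundary conditions make a linear evolution equation on a finite interval well-posed. The spatial order and the complex boundary coefficients are arbitrary, and the lower order terms may have arbitrary smooth complex coefficients. The criterion refers neither to the solution nor to the spectrum. It is read from one explicit determinant and two explicit matrices of size at most $2\times2$.

The same objects determine exactly when the problem generates a strongly continuous semigroup on $L^2$, and we show that the first Hille--Yosida inequality is sufficient for generation. As a corollary we obtain a necessary condition conjectured by Smith.
\end{abstract}

\section{Introduction} \label{sec:Intro}

The subject of this paper is
\smallskip

\noindent{\bfseries The initial-boundary value problem $\Pi(\ell,A)$:}
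Given $q_0\in C^\infty[0,1]$ and $h\in C^\infty([0,T];\C^n)$, determine $q\in C^\infty([0,1]\times[0,T])$ with
\begin{equation} \label{eqn:IBVP}
\partial_tq+\ell q=0,\qquad q(\cdot,0)=q_0,\qquad Bq(\cdot,t)=h(t),
\end{equation}
where
\[
\ell=a(-i\partial_x)^n+\sum_{l=0}^{n-1}p_l(x)(-i\partial_x)^l,\qquad
Bv=\sum_{l=0}^{n-1}\left(\alpha_lv^{(l)}(0)+\beta_lv^{(l)}(1)\right).
\]
The vectors $\alpha_l,\beta_l\in\C^n$ are the columns of $A=(\alpha_{n-1},\beta_{n-1},\dots,\alpha_0,\beta_0)$. The standing assumptions are
\begin{description}
\item[$(\Pi1)$] $n\geq2$ and $p_l\in C^\infty([0,1];\C)$,
\item[$(\Pi2)$] $A$ has rank $n$ and has been brought to reduced row-echelon form,
\item[$(\Pi3)$] $a=e^{i\theta}$ with $|\theta|\leq\pi/2$, and $\theta=\pm\pi/2$ when $n$ is odd,
\item[$(\Pi4)$] $B(-\ell)^mq_0=h^{(m)}(0)$ for every $m\geq0$.
\end{description}
The data of any smooth solution satisfy $(\Pi4)$. We call $\Pi$ \emph{well-posed} if it has exactly one solution for all data satisfying $(\Pi4)$. We call it \emph{$L^2$ well-posed} if the operator $G=-\ell$, with domain $\{v\in H^n(0,1):Bv=0\}$, generates a strongly continuous semigroup on $L^2(0,1)$. The equation is \emph{monomial} if every $p_l$ is zero.

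For constant coefficients, Fokas and Pelloni~\cite{FP} described well-posedness through admissible sets of boundary functions, and Pelloni~\cite{Pel} gave an explicit answer when each condition prescribes one boundary value. Smith~\cite[Theorem~1.1]{Smi1} treated the monomial equation with any real $A$, by means of the decay of certain ratios $\eta_j/\DeltaP$. He later showed that this decay is not sufficient, and added the requirement that the $k$th zero of $\DeltaP$ lie within $O(k^{1-n})$ of the set $\Re(a\rho^n)\geq0$~\cite[Theorem~1.2]{Smi2}.

That criterion involves the solution at final time, through the $\eta_j$, and the zeros of a transcendental function. In~\cite{Smi2} it is made explicit for third order non-Robin and fourth order pseudoperiodic conditions. Smith remarks there that the classification can be extended to other odd orders, but that even orders behave differently.

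Our main result is an algebraic criterion valid for every order, every $A$ and all lower order terms. To state it, let $u(x,\rho)=\sum_{s\geq0}u_s(x)\rho^{-s}$ be the unique formal series with
\[
(\ell-a\rho^n)\left(e^{i\rho x}u(x,\rho)\right)=0,\qquad u(0,\rho)=1.
\]
Here $u_0(x)=\exp\left(-\frac{i}{na}\int_0^xp_{n-1}\right)$, and each further coefficient is found by one integration. For the monomial equation $u=1$. Put
\[
\alpha(\rho)=\sum_{l=0}^{n-1}\alpha_l\left[(\partial_x+i\rho)^lu\right](0,\rho),\qquad
\beta(\rho)=\sum_{l=0}^{n-1}\beta_l\left[(\partial_x+i\rho)^lu\right](1,\rho).
\]
Let $\omega=e^{2\pi i/n}$ and $\rho_j=\omega^j\rho$ for $0\leq j<n$. Let $\nu=n/2$ for even $n$ and $\nu=(n+\Im a)/2$ for odd $n$. Define the $n\times n$ matrices
\begin{align*}
M_0(\rho)&=\left(\alpha(\rho_0),\dots,\alpha(\rho_{\nu-1}),\beta(\rho_\nu),\dots,\beta(\rho_{n-1})\right),\\
M_1(\rho)&=\left(\beta(\rho_0),\dots,\beta(\rho_{\nu-1}),\alpha(\rho_\nu),\dots,\alpha(\rho_{n-1})\right),
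\end{align*}
and set
\[
\delta=\det M_0,\qquad\Sigma=-M_0^{-1}M_1\quad\mbox{if }\delta\neq0.
\]
Finally, let
\[
\varphi_+=\frac{\pi/2-\theta}{n},\qquad\varphi_-=\frac{3\pi/2-\theta}{n},\qquad
J_\pm=\{j:\omega^je^{i\varphi_\pm}\in\R\}.
\]
The \emph{reflection matrices} $S_\pm(r)$ are the principal submatrices of $\Sigma(e^{i\varphi_\pm}r)$ indexed by $J_\pm$. For odd $n$ both are scalars. For even $n$ and $a=\pm i$, one is $2\times2$ and the other is empty. For $\Re a>0$ both are empty.

By the quadratic formula, each eigenvalue $\mu$ of $S_\pm$ is a formal Laurent series in $r^{-1/2}$. We treat $r$ as real, so that $|\mu|^2=\mu\bar\mu$ is a series with real coefficients. The \emph{degree} of a series is the largest exponent that occurs in it, with $\deg0=-\infty$. The degree of a matrix is the largest degree of an entry.

\begin{thm} \label{thm:Smooth}
The problem $\Pi(\ell,A)$ is well-posed if and only if
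\begin{description}
\item[\textup{(W1)}] $\delta$ is not the zero series, and
\item[\textup{(W2)}] for every eigenvalue $\mu$ of $S_+$ or $S_-$, the series $|\mu|^2-1$ has degree at most $1-n$ or has negative leading coefficient.
\end{description}
\end{thm}

The proof is in Section~\ref{sec:Smooth}. The two conditions are algebraic counterparts of the two in~\cite{Smi2}, where the exponent $1-n$ already appears, but the proof does not use the results of~\cite{Smi1,Smi2}. Informally, a wave of frequency $r$ meets the boundary about $r^{n-1}$ times in unit time, and $S_\pm(r)$ is the effect of one passage.

For the monomial equation $\delta$ is a polynomial and $S_\pm$ are rational, so the whole test is a finite calculation with the entries of $A$. In general (W2) involves only finitely many $u_s$, whereas we have no bound on how far one must expand $\delta$ to find a nonzero term. Condition (W1) is a one-sector form of Stone regularity, for which see~\cite{Fre,Loc}.

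A well-posed problem may lose derivatives. The next theorem, proved in Section~\ref{sec:L2}, identifies the problems that are well-posed in $L^2$. Let $m_k$ be the order of the derivative corresponding to the pivot in row $k$ of $A$, and let $\chi=m_1+\dots+m_n$. Row $k$ of $M_0$ and of $M_1$ has degree at most $m_k$, so $\deg\delta\leq\chi$.

\begin{thm} \label{thm:L2}
The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The problem $\Pi(\ell,A)$ is $L^2$ well-posed.
\item[\textup{(b)}] There are $C,\gamma_0>0$ such that $R(\lambda)=(\lambda-G)^{-1}$ exists and $\|R(\lambda)\|\leq C/\Re\lambda$ whenever $\Re\lambda\geq\gamma_0$.
\item[\textup{(c)}] Condition \textup{(W2)} holds, together with
\begin{description}
\item[\textup{(L1)}] $\deg\delta=\chi$, and
\item[\textup{(L2)}] if a reflection matrix $S$ is $2\times2$, with eigenvalues $\mu_1,\mu_2$, then
\[
\deg(S-\mu_1I)\leq\max\left\{\deg(\mu_1-\mu_2),\ \deg(|\mu_1|^2-1),\ 1-n\right\}.
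\]
\end{description}
\end{enumerate}
\end{thm}

Under (L1) we have $\deg\Sigma\leq0$, and the labelling of the eigenvalues in (L2) is immaterial. Statement (c) is always a finite test.

Parts of Theorem~\ref{thm:L2} are known. Condition (L1) is Birkhoff regularity~\cite{Bir2} for even $n$, and one half of it for odd $n$. Its necessity for (b) is due to Minkin~\cite{Min1,Min2}; see also~\cite{SS}. Together with Birkhoff's estimates this settles the case $\Re a>0$. For strongly regular conditions, generation reduces to a bound on the spectrum by the Riesz basis theorem of Mikhailov and Kesel'man, and regular conditions give a Riesz basis with parentheses~\cite{Shk}. To our knowledge, the characterisation for $a=\pm i$ and unrestricted boundary conditions is new, as is (L2). The leading term of $\Sigma$ is, up to a diagonal factor, the limit of Minkin's characteristic matrix. Hussein and Mugnolo~\cite{HM} use a similar matrix to characterise generation for the heat equation on two half-lines.

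In Section~\ref{sec:Explicit} we specialise the criteria to monomial equations and to periodic problems. We also prove the following theorem, which gives the necessity conjectured in~\cite[Remark~5.6]{Smi1}.

\begin{thm} \label{thm:Conj}
Let the equation be monomial, let $a=\pm i$, and let $\Pi$ be well-posed. Then the coefficient of $\exp(-i\sum_{j<\nu}\rho_j)$ in Smith's determinant $\DeltaP$ is not identically zero.

Suppose also that each boundary condition contains only one order of derivative. If $N_C$ conditions couple the two ends and $N_R$ of the columns $\beta_l$ are zero, then $N_R\leq\nu\leq N_R+N_C$.
\end{thm}

Section~\ref{sec:Spectral} reduces the Laplace transformed problem to a linear system. Section~\ref{sec:Det} contains a lemma on the determinant of that system. It is used in Sections~\ref{sec:Smooth} and~\ref{sec:L2}, and depends only on Section~\ref{sec:Spectral}.

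\section{Spectral form of IBVP} \label{sec:Spectral}

Here we study the ordinary boundary value problem
\begin{equation} \label{eqn:BVP}
(\lambda+\ell)w=f,\qquad Bw=b,
\end{equation}
for large $\lambda$ in the right half-plane. Section~\ref{ssec:Sectors} fixes the notation, Section~\ref{ssec:Birkhoff} diagonalises the equation, and Section~\ref{ssec:Series} relates the result to the formal series of the introduction.

\subsection{The spectral parameter} \label{ssec:Sectors}

The map $\rho\mapsto\lambda=-a\rho^n$ takes the sector $D_1=\{\varphi_+<\arg\rho<\varphi_-\}$ onto the half-plane $\Re\lambda>0$. For $\rho\in D_1$ we have $\Im\rho_j>0$ if $j<\nu$ and $\Im\rho_j<0$ if $j\geq\nu$.

\begin{ntn}
The bisector divides $D_1$ into two halves $D_\pm$, and we include it in both. In $D_\pm$ we write
\[
\rho=e^{i\varphi_\pm}\kappa,\qquad\kappa=r\pm i\eta,\qquad0<\eta\leq r\tan\frac{\pi}{2n},\qquad z=e^{\pm i\kappa}=e^{\pm ir-\eta}.
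\]
We work in one half at a time and abbreviate $J_\pm,S_\pm$ to $J,S$. The eigenvalues of $S$ are $\mu_k$, and $P$ is the projection of $\C^n$ onto the coordinates in $J$. We put $x_j=0$ for $j<\nu$, $x_j=1$ for $j\geq\nu$, and
\[
E=\diag\left(e^{i\rho_0},\dots,e^{i\rho_{\nu-1}},e^{-i\rho_\nu},\dots,e^{-i\rho_{n-1}}\right).
\]
All estimates are for sufficiently large $r$. The constants implied by $\lesssim$ and $\asymp$ do not depend on $\rho$ or on the data. We write $X\approx Y$ if $X-Y=O(r^{-N})$ for every $N$. An unmarked norm of a function is that of $L^2(0,1)$.
\end{ntn}

Since $\Re\lambda=|\kappa|^n\sin(n|\arg\kappa|)$, we have
\begin{equation} \label{eqn:ReLambda}
|\rho|\asymp r,\qquad\Re\lambda\asymp\eta r^{n-1}.
\end{equation}
In particular, if $\Re\lambda\geq\gamma_0$ with $\gamma_0$ large, then both $r$ and $\eta r^{n-1}$ are large.

If $j\in J$ then $\rho_j\in\{\kappa,-\kappa\}$, so $|\Im\rho_j|=\eta$ and $E_{jj}=z$. If $j\notin J$ then the closure of $\omega^jD_\pm$ meets $\R$ only at $0$, so $|\Im\rho_j|\asymp r$. Hence
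\begin{equation} \label{eqn:E}
E\approx zP,\qquad|\Im\rho_j|\gtrsim\eta\quad\mbox{for every }j.
\end{equation}

\subsection{Birkhoff's solutions} \label{ssec:Birkhoff}

\begin{thm}[Birkhoff~\cite{Bir1}] \label{thm:Birkhoff}
For large $\rho\in D_1$ the equation $(\lambda+\ell)y=0$ has solutions $y_0,\dots,y_{n-1}$ with the asymptotic expansions
\[
e^{-i\rho_jx}\partial_x^ly_j(x,\rho)\sim(\partial_x+i\rho_j)^lu(x,\rho_j),\qquad0\leq l<n,
\]
uniformly in $x\in[0,1]$ and in $\arg\rho$.
\end{thm}

Birkhoff constructs, for each $N$ and in each of finitely many sectors, solutions for which the first $N$ terms are correct. We never need $y_j$ to be continuous in $\rho$, so the form above follows on letting $N$ increase sufficiently slowly with $|\rho|$.

Define $\Mt_0$ and $\Mt_1$ in the same way as $M_0$ and $M_1$, but with $\alpha(\rho_j)$ and $\beta(\rho_j)$ replaced by
\[
\sum_l\alpha_l\,\partial_x^ly_j(0,\rho)\qquad\mbox{and}\qquad e^{-i\rho_j}\sum_l\beta_l\,\partial_x^ly_j(1,\rho).
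\]
Then $\Mt_0\sim M_0$ and $\Mt_1\sim M_1$. Put
\[
\Mt=\Mt_0+\Mt_1E,\qquad e_j=e^{-i\rho_jx_j}y_j,\qquad V_jg(x)=\int_{x_j}^xe^{i\rho_j(x-s)}g(s)\d s.
\]

The matrix $Y(x)$ with entries $Y_{lj}=(i\rho)^{-l}e^{-i\rho_jx}\partial_x^ly_j=u_0(x)\omega^{jl}+O(1/r)$ is bounded and has bounded inverse. We define the \emph{amplitudes} $w_0,\dots,w_{n-1}$ of a function $w\in H^n(0,1)$ by
\begin{equation} \label{eqn:Amplitudes}
(i\rho)^{-l}w^{(l)}=\sum_jY_{lj}w_j,\qquad0\leq l<n.
\end{equation}

\begin{lem} \label{lem:Diag}
Let $f\in L^2(0,1)$ and put
\begin{equation} \label{eqn:gj}
g_j=\frac ia(Y^{-1})_{j,n-1}f=\left(\frac{i\omega^j}{nau_0}+O(1/r)\right)f,\qquad\Phi_j=(V_jg_j)(1-x_j).
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] The solutions of $(\lambda+\ell)w=f$ are parametrised by $c\in\C^n$, and satisfy
\begin{equation} \label{eqn:System}
w_j(x)=c_je^{i\rho_j(x-x_j)}+\rho^{1-n}V_jg_j(x),\qquad Bw=\Mt c+\rho^{1-n}\Mt_1\Phi.
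\end{equation}
\item[\textup{(ii)}] If $f=0$, the solution is $y=\sum_jc_je_j$. It satisfies $\|y\|_{C^k}\lesssim r^{k+1/2}\|y\|$ for each fixed $k$, and $|c|\lesssim r^{1/2}\|y\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The equation is equivalent to a first order system for the left side of~\eqref{eqn:Amplitudes}. That system has fundamental matrix $Y\diag(e^{i\rho_jx})$ and forcing $(0,\dots,0,ia^{-1}\rho^{1-n}f)^{\mathrm T}$. By variation of constants it is equivalent to $w_j'=i\rho_jw_j+\rho^{1-n}g_j$, which gives the first formula. By~\eqref{eqn:Amplitudes},
\[
Bw=\Mt_0\left(w_j(x_j)\right)_j+\Mt_1\left(w_j(1-x_j)\right)_j,
\]
and these two vectors are $c$ and $Ec+\rho^{1-n}\Phi$.

(ii) Rescale any subinterval of length $1/r$ to unit length. The rescaled function $v$ solves a monic equation of order $n$ whose coefficients, and their derivatives, are bounded independently of $\rho$. By interpolation,
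\[
\|v^{(n)}\|\leq C\sum_{l<n}\|v^{(l)}\|\leq\tfrac12\|v^{(n)}\|+C'\|v\|.
\]
Sobolev's inequality and the differentiated equation then give $\|v\|_{C^k}\lesssim\|v\|$. Undoing the scaling gives the first estimate. The second follows from~\eqref{eqn:Amplitudes} at $x=x_j$.
\end{proof}

\subsection{Realising the formal series} \label{ssec:Series}

Suppose (W1) holds. Then $|\det\Mt_0|\asymp r^{\deg\delta}$, so
\begin{equation} \label{eqn:Factor}
\Mt=\Mt_0(I-\St E),\qquad\mbox{where }\St=-\Mt_0^{-1}\Mt_1\sim\Sigma.
\end{equation}

By the Borel--Ritt theorem~\cite[\S\S8--9]{Was}, any formal Laurent series in $\kappa^{-1/2}$ is the asymptotic expansion of a function holomorphic for large $\kappa$ in $|\arg\kappa|<\pi/3$. The expansion may be differentiated term by term in $|\arg\kappa|\leq\pi/4$. We fix such functions $\Sigma_\pm(\kappa)$ for $\Sigma(e^{i\varphi_\pm}\kappa)$ and $\mu_k(\kappa)$ for the eigenvalues, and let $S(\kappa)$ be the corresponding submatrix of $\Sigma_\pm(\kappa)$. Polynomial identities between the series hold for these functions with $\approx$ in place of equality. Also $\St\approx\Sigma_\pm(\kappa)$.

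\section{Characterisation of well-posedness} \label{sec:Smooth}

We prove the two implications of Theorem~\ref{thm:Smooth} in turn. Testing with exponential solutions in one direction and inverting the Laplace transform in the other are classical devices; compare~\cite{Cha}.

\subsection{Well-posedness $\Rightarrow$ (W1), (W2)}

\begin{lem} \label{lem:Necessity}
Suppose that, for some $N$ and all large $\rho\in D_1$ with $\Re\lambda\geq r^{1/4}$, every solution of $(\lambda+\ell)y=0$ satisfies $\|y\|\lesssim r^N|By|$. Then \textup{(W1)} and \textup{(W2)} hold.
\end{lem}

\begin{proof}
Lemma~\ref{lem:Diag} gives $|c|\lesssim r^{N+1/2}|\Mt c|$ for all $c\in\C^n$. Hence
\begin{equation} \label{eqn:DetLower}
|\det\Mt|\gtrsim r^{-n(N+1/2)}\qquad\mbox{when }\Re\lambda\geq r^{1/4}.
\end{equation}
On the bisector $E\approx0$, so $\det\Mt\sim\delta$ there. Thus $\delta\neq0$. If (W2) failed, the sequence provided by Lemma~\ref{lem:Det}(ii) would contradict~\eqref{eqn:DetLower}.
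\end{proof}

Let $\Pi$ be well-posed. The smooth solutions of $\partial_tq+\ell q=0$ form a Fr\'echet space, and so do the pairs $(q_0,h)$ satisfying $(\Pi4)$. The map from a solution to its data is a continuous linear bijection. By the open mapping theorem there is $k$ such that
\[
\|q(\cdot,T)\|\lesssim\|q_0\|_{C^k}+\|h\|_{C^k}.
\]
Apply this to $q=e^{\lambda t}y$, where $(\lambda+\ell)y=0$. By Lemma~\ref{lem:Diag}(ii),
\[
e^{T\Re\lambda}\|y\|\lesssim r^{k+1/2}\|y\|+r^{nk}e^{T\Re\lambda}|By|.
\]
If $\Re\lambda\geq r^{1/4}$ and $r$ is large, the left side absorbs the first term on the right. So Lemma~\ref{lem:Necessity} applies.

\subsection{(W1), (W2) $\Rightarrow$ well-posedness}

By~\eqref{eqn:Factor} and Lemma~\ref{lem:Det}(iii), there is $\gamma_0>0$ such that $|\det\Mt|\gtrsim r^{\deg\delta+2-2n}$ for $\Re\lambda\geq\gamma_0$. The entries of $\Mt$ and $\Mt_1$ are $O(r^{n-1})$. By Lemma~\ref{lem:Diag} and Cramer's rule, problem~\eqref{eqn:BVP} is therefore uniquely solvable, and for some $N$
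\begin{equation} \label{eqn:PolyBound}
\|w\|_{C^{n-1}}\lesssim|\lambda|^N\left(\|f\|+|b|\right),\qquad\Re\lambda\geq\gamma_0.
\end{equation}
Differentiating the equation bounds $\|w\|_{C^{n+k}}$ by a power of $|\lambda|$ times $\|f\|_{C^k}+|b|$. The solution operator $C^k\times\C^n\to C^{n+k}$ is holomorphic in $\lambda$, because its inverse is affine in $\lambda$.

To construct a solution, extend $h$ to a smooth, compactly supported function on $[0,\infty)$. By Borel's lemma, choose a smooth, compactly supported $Q$ on $[0,1]\times[0,\infty)$ with $\partial_t^mQ(\cdot,0)=(-\ell)^mq_0$ for every $m$. The functions $-(\partial_t+\ell)Q$ and $h-BQ$ vanish to infinite order at $t=0$, the latter by $(\Pi4)$. Their Laplace transforms $f(\lambda)$ and $b(\lambda)$ are thus entire, and decay faster than any power of $|\lambda|$ in $\Re\lambda\geq0$, in every $C^k$ norm.

The corresponding solution $w(\lambda)$ of~\eqref{eqn:BVP} has the same decay in $\Re\lambda\geq\gamma_0$. Hence
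\[
v(x,t)=\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}e^{\lambda t}w(x,\lambda)\d\lambda
\]
is smooth and independent of $\gamma>\gamma_0$. Letting $\gamma\to\infty$ shows that $v(\cdot,0)=0$. By Laplace inversion, $(\partial_t+\ell)v=-(\partial_t+\ell)Q$ and $Bv=h-BQ$. So $q=Q+v$ solves~\eqref{eqn:IBVP}.

For uniqueness, let $q$ be a solution with zero data, and consider the entire $L^2$-valued function
\[
w(\lambda)=\int_0^Te^{\lambda(T-t)}q(\cdot,t)\d t.
\]
It is bounded for $\Re\lambda\leq\gamma_0$. It satisfies $(\lambda+\ell)w=-q(\cdot,T)$ and $Bw=0$, so by~\eqref{eqn:PolyBound} it is polynomially bounded for $\Re\lambda\geq\gamma_0$. Therefore it is a polynomial. It tends to $0$ as $\lambda\to-\infty$, so it vanishes identically, and $q=0$. This proves Theorem~\ref{thm:Smooth}.

\section{Characterisation of $L^2$ well-posedness} \label{sec:L2}

In Theorem~\ref{thm:L2}, the implication (a)~$\Rightarrow$~(b) is part of the Hille--Yosida theorem. We prove (b)~$\Rightarrow$~(c) in Section~\ref{ssec:bc} and (c)~$\Rightarrow$~(a) in Section~\ref{ssec:ca}. The proofs of three lemmata are postponed to Section~\ref{ssec:Technical}. The first of them is needed in both directions.

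\begin{lem} \label{lem:Freeze}
Assume \textup{(L1)} and $J\neq\emptyset$, and fix $K>0$. Let $r$ be sufficiently large and $r^{1-n}\leq\eta\leq1$. If one of the matrices $I-\St E$ and $I-zS(r)$ has an inverse of norm at most $K/\eta$, then both are invertible and their inverses have comparable norms.
\end{lem}

In this section $S$ and $\mu_k$ are evaluated at the real point $r$. When $S$ is $2\times2$ we use the identities
\begin{equation} \label{eqn:Adj}
\det(I-zS)\approx(1-z\mu_1)(1-z\mu_2),\qquad\adj(I-zS)\approx(1-z\mu_2)I+z(S-\mu_1I).
\end{equation}
Under (L1), condition (L2) is equivalent to
\begin{equation} \label{eqn:L2}
\|S-\mu_1I\|\lesssim|\mu_1-\mu_2|+\bigl|1-|\mu_1|\bigr|+r^{1-n}.
\end{equation}
Each term here is either $\approx0$ or comparable to a power of $r$. Consequently (L2) holds as soon as~\eqref{eqn:L2} holds along one sequence $r\to\infty$.

\subsection{Resolvent bound $\Rightarrow$ algebraic conditions} \label{ssec:bc}

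Assume (b). If $(\lambda+\ell)y=0$ and $\psi$ is any smooth function with $B\psi=By$, then $y=\psi-R(\lambda)(\lambda+\ell)\psi$. Hence
\begin{equation} \label{eqn:Lift}
\|y\|\lesssim\|\psi\|+\frac{\|(\lambda+\ell)\psi\|}{\Re\lambda},\qquad\Re\lambda\geq\gamma_0.
\end{equation}
We make two choices of $\psi$. Fix a smooth function $\vartheta$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$.

First let $b=By$, let $\xi_k\in\{0,1\}$ be the endpoint corresponding to the pivot in row $k$ of $A$, and take
\[
\psi(x)=\sum_{k=1}^nb_k\frac{(x-\xi_k)^{m_k}}{m_k!}\,\vartheta(r|x-\xi_k|).
\]
The pivot columns of $A$ are the standard basis vectors, so $B\psi=b$. With $\Lambda=\diag(\rho^{-m_k})$, we have $\|\psi\|+r^{-n}\|(\lambda+\ell)\psi\|\lesssim r^{-1/2}|\Lambda b|$. Therefore
\[
\|y\|\lesssim r^{-1/2}\left(1+\frac{r^n}{\Re\lambda}\right)|\Lambda By|.
\]
Lemma~\ref{lem:Necessity} now gives (W1) and (W2). On the bisector $\Re\lambda\asymp r^n$, so Lemma~\ref{lem:Diag} gives $|c|\lesssim|\Lambda\Mt c|$ for all $c$. Thus $\det(\Lambda\Mt)\sim\rho^{-\chi}\delta$ is bounded away from zero there, which is (L1). In particular $\St$ is bounded.

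It remains to prove (L2), so let $|J|=2$. Suppose $\eta\leq1$ and $\Re\lambda\geq\gamma_0$. Given $c\in\C^n$, put
\[
v=(I-\St E)c,\qquad y=\sum_jc_je_j,\qquad\psi=\sum_jv_j\,\vartheta(|x-x_j|)\,e_j.
\]
Then $B\psi=\Mt_0v=\Mt c=By$. The commutator of $\ell$ with a cutoff has order $n-1$, so $\|\psi\|\lesssim|v|$ and $\|(\lambda+\ell)\psi\|\lesssim r^{n-1}|v|$. By~\eqref{eqn:Lift} and~\eqref{eqn:ReLambda},
\[
\|y\|\lesssim|v|/\eta.
\]

For $j\notin J$ we have $\|e_j\|\lesssim r^{-1/2}$. The two functions $e_j$ with $j\in J$ are $u_0e^{i\kappa x}+O(1/r)$ and $u_0e^{-i\kappa x}+O(1/r)$, up to constant factors of modulus $\asymp1$. These two exponentials have norms $\asymp1$ and inner product $O(1/r)$, and $u_0$ has no zero. Hence $|Pc|\lesssim\|y\|+r^{-1/2}|c|$. Since $c=v+\St Ec$, equation~\eqref{eqn:E} gives
\[
|c|\lesssim|v|+|Pc|+r^{-1}|c|\lesssim|v|/\eta+r^{-1/2}|c|.
\]
So $\|(I-\St E)^{-1}\|\lesssim1/\eta$. By Lemma~\ref{lem:Freeze}, for a sufficiently large constant $K_0$,
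\begin{equation} \label{eqn:Kreiss}
\|(I-zS)^{-1}\|\lesssim1/\eta,\qquad K_0r^{1-n}\leq\eta\leq1.
\end{equation}

If $|\mu_1|$ does not tend to $1$, then~\eqref{eqn:L2} holds because $S$ is bounded. Otherwise $\arg\mu_1$ converges, and there is a sequence $r\to\infty$ on which $e^{\pm ir}\mu_1(r)>0$. On this sequence take
\[
\eta=K_0r^{1-n}+\bigl|1-|\mu_1|\bigr|.
\]
Then $|1-z\mu_1|=\bigl|1-e^{-\eta}|\mu_1|\bigr|\lesssim\eta$. By~\eqref{eqn:Kreiss} and the first identity in~\eqref{eqn:Adj}, $\|\adj(I-zS)\|\lesssim|1-z\mu_2|+\eta$. The second identity gives
\[
\|S-\mu_1I\|\lesssim|1-z\mu_2|+\eta\lesssim|\mu_1-\mu_2|+\eta.
\]
This is~\eqref{eqn:L2} along a sequence, so (L2) holds.

\subsection{Algebraic conditions $\Rightarrow$ generation} \label{ssec:ca}

We use the following criterion, which is applied to a related second order problem in~\cite{HM}.

\begin{thm}[Gomilko~\cite{Gom}, Shi and Feng~\cite{SF}] \label{thm:GSF}
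Let $G$ be a closed, densely defined operator on a Hilbert space, with no spectrum in $\Re\lambda>\gamma_0$. Suppose that, for every vector $f$,
\[
\sup_{\gamma>\gamma_0}(\gamma-\gamma_0)\int_\R\left(\|(\gamma+i\tau-G)^{-1}f\|^2+\|(\gamma+i\tau-G^*)^{-1}f\|^2\right)\d\tau<\infty.
\]
Then $G$ generates a strongly continuous semigroup.
\end{thm}

Assume (c). In each half $D_\pm$ define
\[
\Omega(\rho)=1+\sum_k\frac1{|1-z\mu_k(r)|},\qquad\Gamma_\gamma=\{\rho\in D_\pm:\Re\lambda=\gamma\},
\]
and let $\mathfrak m_\gamma$ be the measure $\min(\eta,1)\,\Omega^2\,|\mathrm d\rho|$ on $\Gamma_\gamma$. The next two lemmata hold for a sufficiently large $\gamma_0$.

\begin{lem} \label{lem:Inverse}
For $\Re\lambda\geq\gamma_0$ we have $\|(I-\St E)^{-1}\|\lesssim\Omega\lesssim1/\min(\eta,1)$.
\end{lem}

\begin{lem} \label{lem:Measure}
We have $\mathfrak m_\gamma\{s\leq r\leq s+1\}\lesssim1$, uniformly in $s$ and in $\gamma\geq\gamma_0$.
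\end{lem}

Let $\lambda=\gamma+i\tau$ with $\gamma\geq\gamma_0$. Setting $Bw=0$ in~\eqref{eqn:System} gives $c=\rho^{1-n}(I-\St E)^{-1}\St\Phi$. So $R(\lambda)$ exists and, by~\eqref{eqn:E} and Lemma~\ref{lem:Inverse},
\begin{equation} \label{eqn:Resolvent}
\|R(\lambda)f\|\lesssim r^{1-n}\min(1,\eta^{-1/2})\,\Omega\,|\Phi|+r^{1-n}\sum_j\|V_jg_j\|.
\end{equation}
The Cauchy--Schwarz and Young inequalities give $|\Phi|\lesssim\min(1,\eta^{-1/2})\|f\|$ and $\|V_j\|\lesssim\min(1,\eta^{-1})$. Hence $\|R(\lambda)\|\lesssim r^{1-n}/\eta\asymp1/\gamma$, and (b) holds.

We next prove that, uniformly in $\gamma\geq\gamma_0$,
\begin{equation} \label{eqn:Square}
\gamma\int_\R\|R(\gamma+i\tau)f\|^2\d\tau\lesssim\|f\|^2.
\end{equation}
Put $g=f/u_0$. By~\eqref{eqn:gj}, each $g_j$ is a fixed multiple of $g$ plus a remainder of norm $O(\|f\|/r)$.

Consider the first term of~\eqref{eqn:Resolvent}. On $\Gamma_\gamma$ we have $\gamma r^{2-2n}|\mathrm d\tau|\asymp\eta|\mathrm d\rho|$, so this term contributes at most a constant times $\int|\Phi|^2\d\mathfrak m_\gamma$ from each half. Moreover,
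\[
|\Phi_j|\lesssim|F_j(\zeta_j)|+\|f\|/r,\qquad F_j(\zeta)=\int_0^1e^{i\zeta s}g^j(s)\d s,
\]
where $\zeta_j=\rho_j$ and $g^j(s)=g(1-s)$ for $j<\nu$, while $\zeta_j=-\rho_j$ and $g^j=g$ for $j\geq\nu$. In both cases $\Im\zeta_j>0$. Lemma~\ref{lem:Measure} gives $\int r^{-2}\d\mathfrak m_\gamma\lesssim1$, which disposes of the remainder.

By Plancherel's theorem, $F_j$ has norm $\lesssim\|f\|$ in the Hardy space $\mathcal H^2$ of the half-plane $\Im\zeta>-1$. Carleson's embedding theorem~\cite[Chapter~II]{Gar} states that $\int|F|^2\d\mathfrak m\lesssim K\|F\|_{\mathcal H^2}^2$ if $\mathfrak m$ gives mass at most $KL$ to every square of side $L$ standing on the boundary line. Take for $\mathfrak m$ the image of $\mathfrak m_\gamma$ under the rotation $\rho\mapsto\zeta_j$. Squares with $L\leq1$ have no mass, and larger squares have mass $\lesssim L$ by Lemma~\ref{lem:Measure}. Therefore $\int|\Phi|^2\d\mathfrak m_\gamma\lesssim\|f\|^2$.

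Consider the second term of~\eqref{eqn:Resolvent}. The remainder in $g_j$ contributes at most a constant times $\gamma\int|\lambda|^{-2}\d\tau\,\|f\|^2=\pi\|f\|^2$. If $g$ is extended by zero, then $V_jg$ is the restriction to $[0,1]$ of its convolution with a decaying one-sided exponential. Hence
\[
\|V_jg\|^2\leq\frac1{2\pi}\int_\R\frac{|\hat g(\xi)|^2}{|\xi-\rho_j|^2}\d\xi.
\]
If $|\xi|\geq2|\rho|$ then $|\rho|^{n-1}|\xi-\rho_j|\geq|\lambda|$. If $|\xi|<2|\rho|$ then
\[
|\lambda+a\xi^n|=\prod_l|\xi-\rho_l|\leq(3|\rho|)^{n-1}|\xi-\rho_j|.
\]
By $(\Pi3)$ we have $\Re(a\xi^n)\geq0$, so for every real $\xi$
\[
\gamma\int_\R\frac{r^{2-2n}}{|\xi-\rho_j|^2}\d\tau\lesssim\gamma\int_\R\left(\frac1{|\lambda|^2}+\frac1{|\lambda+a\xi^n|^2}\right)\d\tau\leq2\pi.
\]
Integrating against $|\hat g(\xi)|^2$ completes the proof of~\eqref{eqn:Square}.

Finally, $G$ is closed and densely defined, and $G^*$ is the operator defined by the formal adjoint of $-\ell$ and $n$ independent two-point boundary conditions~\cite{Nai}. It belongs to the class under study, with $\bar a$ in place of $a$. We have shown that $G$ satisfies (b), so $G^*$ does too. By Section~\ref{ssec:bc}, $G^*$ satisfies (c), and hence~\eqref{eqn:Square} after an increase of $\gamma_0$. Theorem~\ref{thm:GSF} now gives (a).

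\subsection{Proofs of the auxiliary lemmata} \label{ssec:Technical}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:Freeze}}]
Let $X=I-z\Sigma_\pm(r)P$. This bounded matrix is block triangular, with diagonal blocks $I-zS(r)$ and an identity matrix. So $X$ and $I-zS(r)$ are invertible together, and their inverses have comparable norms.

By (L1), the expansion of $\Sigma_\pm$ contains only nonpositive integer powers, so $\Sigma_\pm'=O(r^{-2})$. Using~\eqref{eqn:E} and $\eta\geq r^{1-n}$, we find
\[
I-\St E=X+O(\eta r^{-2}).
\]
The product of this error with an inverse of norm $O(1/\eta)$ is $O(r^{-2})$. A Neumann series gives the result in either direction.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:Inverse}}]
By (W2), $|\mu_k(r)|\leq1+O(r^{1-n})$. If $\gamma_0$ is large, it follows that $\eta\geq r^{1-n}$ and
\begin{equation} \label{eqn:Contract}
|z\mu_k(r)|\leq e^{-\eta/2}.
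\end{equation}
This gives the bound on $\Omega$. If $J=\emptyset$ or $\eta\geq1$, then by Lemma~\ref{lem:Det}(i) or (iii) the bounded matrix $I-\St E$ has determinant bounded away from zero, and the lemma follows.

In the remaining case, Lemma~\ref{lem:Freeze} reduces the claim to $\|(I-zS)^{-1}\|\lesssim\Omega$. For scalar $S$ this is immediate, so let $S$ be $2\times2$. We have $r^{1-n}\leq\eta\lesssim|1-z\mu_k|$, and
\begin{gather*}
\bigl|1-|\mu_1|\bigr|\leq|1-z\mu_1|+(1-|z|)|\mu_1|\lesssim|1-z\mu_1|,\\
|\mu_1-\mu_2|\lesssim|1-z\mu_1|+|1-z\mu_2|.
\end{gather*}
So~\eqref{eqn:L2} and~\eqref{eqn:Adj} give $\|\adj(I-zS)\|\lesssim|1-z\mu_1|+|1-z\mu_2|$. Dividing by $|\det(I-zS)|\asymp|1-z\mu_1||1-z\mu_2|$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:Measure}}]
The curve $\Gamma_\gamma$ has equation $\Im(r+i\eta)^n=\gamma$. Its slope is $\mathrm d\eta/\mathrm dr=-\tan((n-1)|\arg\kappa|)$, which is bounded because $|\arg\kappa|\leq\pi/(2n)$. So it is a graph over $r$, and $|\mathrm d\rho|\asymp\mathrm dr$. On the piece $s\leq r\leq s+1$, equation~\eqref{eqn:ReLambda} shows that $\min(\eta,1)$ is comparable to the constant $\varepsilon=\min(\gamma s^{1-n},1)$.

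If $\mu_k\to0$, its term in $\Omega$ is bounded. Otherwise $\mu_k$ has a nonzero limit and $\mu_k'\to0$, so the phase $t(r)=\pm r+\arg\mu_k(r)$ of $z\mu_k$ satisfies $1/2\leq|t'|\leq2$. By~\eqref{eqn:Contract},
\[
|1-z\mu_k|\gtrsim\varepsilon+\dist(t(r),2\pi\mathbb Z).
\]
The integral of $\varepsilon\left(\varepsilon+\dist(t,2\pi\mathbb Z)\right)^{-2}$ over a $t$-interval of length $2$ is at most $2$, and the lemma follows.
\end{proof}

\section{Explicit forms of the criteria} \label{sec:Explicit}

We now evaluate the criteria for two classes of problem. Row operations on $A$ leave $\Sigma$ unchanged and multiply $\delta$ by a nonzero constant, so the echelon form is needed only to find $\chi$.

\subsection{Monomial equations}

Here $\alpha(\rho)=\sum_l\alpha_l(i\rho)^l$ and $\beta(\rho)=\sum_l\beta_l(i\rho)^l$. The eigenvalues of $S_\pm$ are given by the identity
\[
\det(M_0+zM_1P)=\delta\prod_k(1-z\mu_k),\qquad\rho=e^{i\varphi_\pm}r,
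\]
in which $z$ is an indeterminate. For odd $n$ write the left side as $\delta+z\delta_\pm$. Then $S_\pm=-\delta_\pm/\delta$, and Theorems~\ref{thm:Smooth} and~\ref{thm:L2} read as follows.

\begin{cor}
A monomial problem of odd order is well-posed if and only if $\delta\not\equiv0$ and each of the two real polynomials
\[
|\delta_\pm(e^{i\varphi_\pm}r)|^2-|\delta(e^{i\varphi_\pm}r)|^2
\]
has degree at most $2\deg\delta+1-n$ or has negative leading coefficient. It is $L^2$ well-posed if and only if, in addition, $\deg\delta=\chi$.
\end{cor}

The leading parts of the boundary conditions do not decide well-posedness, as the next example shows.

\begin{eg}
Take $q_t=q_{xxx}$, so that $n=3$ and $a=i$. For $\sigma\in\C$ let
\[
Bv=\left(v''(0)-v''(1)-\sigma v'(0),\ v'(0)-v'(1),\ v(0)-v(1)\right)^{\mathrm T}.
\]
Then $\delta$ is a nonzero constant multiple of $\rho^2(3i\rho+\sigma\omega)$, so (L1) holds. Further,
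\[
S_+=\frac1{S_-}=\frac{3ir-\sigma\omega^2}{3ir+\sigma\omega},\qquad|S_\pm|^2-1=\pm\frac{2\Im\sigma}{3r}+O(r^{-2}).
\]
The problem is well-posed, in either sense, exactly when $\sigma$ is real.
\end{eg}

Each of (L1) and (L2) can fail for a well-posed problem.

\begin{eg}
Take $q_t=iq_{xx}$, so that $n=2$ and $a=i$. For the Samarskii--Ionkin conditions $Bv=(v'(0)-v'(1),\,v(0))^{\mathrm T}$ we find
\[
\chi=1,\qquad\delta=-i\rho,\qquad S_+=\begin{pmatrix}0&-1\\1&2\end{pmatrix},\qquad\mu_1=\mu_2=1.
\]
Conditions (W1), (W2) and (L1) hold, but (L2) fails.

For $Bv=(v'(0)+v'(1)+v(0),\,v(0)-v(1))^{\mathrm T}$ we find $\chi=1$ and $\det(M_0+zM_1)=z^2-1$. Hence $\delta=-1$ and the eigenvalues are $\pm1$. Conditions (W1) and (W2) hold, but (L1) fails.
\end{eg}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Conj}}]
Write an element of $\ker A$ as $(f,g)$, where $f_l$ and $g_l$ stand for the $l$th derivatives at $0$ and at $1$. For $\rho\neq0$ put
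\[
L_j(f)=-a\rho^n\sum_{l=0}^{n-1}(i\rho_j)^{-l-1}f_l.
\]
The function $\DeltaP$ is the determinant of the reduced global relation in~\cite[Section~2]{Smi1}. That is, it is the determinant of the map
\[
\ker A\ni(f,g)\mapsto\left(L_j(f)-e^{-i\rho_j}L_j(g)\right)_{j=0}^{n-1}
\]
in a fixed basis. Expand it by linearity in each row. In $D_1$ the exponential $\exp(-i\sum_{j<\nu}\rho_j)$ is strictly larger in modulus than any other that arises. Its coefficient $Z(\rho)$ is, up to sign, the determinant of
\[
\ker A\ni(f,g)\mapsto\left((L_j(g))_{j<\nu},\ (L_j(f))_{j\geq\nu}\right).
\]

The vectors $d_k=((i\rho_k)^l)_{l=0}^{n-1}$ form a basis of $\C^n$, and $L_j(d_k)\neq0$ exactly when $j=k$. Thus $Z(\rho)=0$ if and only if some nonzero $(f,g)\in\ker A$ has $f$ in the span of $d_0,\dots,d_{\nu-1}$ and $g$ in the span of $d_\nu,\dots,d_{n-1}$. This says that $M_0(\rho)$ is singular. So $Z\not\equiv0$ is equivalent to (W1), which holds by Theorem~\ref{thm:Smooth}.

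By (W1), the $\alpha_l$ span a space of dimension at least $\nu$, and the $\beta_l$ span one of dimension at least $n-\nu$. The latter gives $N_R\leq\nu$. Under the additional hypothesis, each order of derivative carries no condition, one condition, or two uncoupled conditions. There are $n$ conditions in all, so as many orders carry two as carry none. Now $N_R$ counts the orders that carry none, together with those that carry a single condition at $x=0$ alone. Hence exactly $N_R+N_C$ of the $\alpha_l$ are nonzero, and $\nu\leq N_R+N_C$.
\end{proof}

\subsection{Periodic problems}

Conditions on the lower order coefficients for $L^2$ well-posedness without boundaries were found by Mizuhara~\cite{Miz} for orders three and four; see~\cite{Kim} for orders five and six. On the circle our theorems give one formula for all orders.

\begin{cor}
Let $a=\pm i$, let the $p_l$ extend to smooth $1$-periodic functions, and let $Bv=(v^{(l)}(0)-v^{(l)}(1))_{0\leq l<n}$. Write $\log u(1,\rho)=\sum_{s\geq0}\iota_s\rho^{-s}$. Then well-posedness and $L^2$ well-posedness are both equivalent to
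\[
\sup_{\xi\in\R}\ \Im(a)\sum_{s=0}^{n-2}\Re(\iota_s)\,\xi^{n-1-s}<\infty.
\]
\end{cor}

\begin{proof}
Uniqueness of the formal solution gives $u(x+1,\rho)=u(1,\rho)u(x,\rho)$, so $\beta(\rho)=-u(1,\rho)\alpha(\rho)$. The coefficient of $\rho^\chi$ in $\delta$ is then a nonzero multiple of a Vandermonde determinant, so (L1) holds. Also $\Sigma$ is diagonal, with entries $u(1,\rho_j)$ for $j<\nu$ and $1/u(1,\rho_j)$ for $j\geq\nu$. So (L2) holds.

As $j$ runs through $J_+$ and $J_-$, the number $\xi=\omega^je^{i\varphi_\pm}r$ takes each of the values $r$ and $-r$ once. We have $j<\nu$ exactly when $\Re(a\rho^n)<0$ just above $\xi$, that is, when $\Im(a)\xi^{n-1}>0$. Therefore (W2) says that $\Im(a)\xi^{n-1}\log|u(1,\xi)|$ is bounded above as $\xi\to\pm\infty$. This is the stated condition.
\end{proof}

\section{The characteristic determinant} \label{sec:Det}

It remains to establish the estimates on $\det\Mt$ used above. The notation is that of Section~\ref{sec:Spectral}.

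\begin{lem} \label{lem:Det}
Assume \textup{(W1)}.
\begin{enumerate}
\item[\textup{(i)}] In each half $D_\pm$ we have $\det(I-\St E)\approx\prod_k\left(1-z\mu_k(\kappa)\right)$, where an empty product is $1$.
\item[\textup{(ii)}] If \textup{(W2)} fails, there is a sequence $\rho\to\infty$ in $D_1$ on which $\Re\lambda\gtrsim r^{1/2}$ and $\det\Mt\approx0$.
\item[\textup{(iii)}] If \textup{(W2)} holds, there is $\gamma_0$ such that, for $\Re\lambda\geq\gamma_0$,
\[
|\det(I-\St E)|\gtrsim\min(\eta,1)^2\geq r^{2-2n}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The matrix $\St$ grows at most polynomially, so~\eqref{eqn:E} gives $\St E\approx z\Sigma_\pm(\kappa)P$. By block triangularity, $\det(I-z\Sigma_\pm(\kappa)P)=\det(I-zS(\kappa))$. This agrees with the product up to $\approx$, because $|z|\leq1$.

(ii) Let $\mu$ be an eigenvalue of $S_\pm$ for which (W2) fails. Degrees lie in $\frac12\mathbb Z$, so $|\mu(r)|^2-1\gtrsim r^{3/2-n}$ for large real $r$. As $\mu$ is not the zero series, $\mu(\kappa)$ has a holomorphic logarithm $L(\kappa)$ for large $\kappa$ in $|\arg\kappa|\leq\pi/4$. It satisfies
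\[
L(\kappa)=O(\log|\kappa|),\qquad L'(\kappa)=O(1/|\kappa|),\qquad\Re L(r)\gtrsim r^{3/2-n}.
\]
For each large integer $m$, the map $\kappa\mapsto2\pi m\pm iL(\kappa)$ is a contraction of the disc $|\kappa-2\pi m|\leq\sqrt m$ into itself. At its fixed point $\kappa=r\pm i\eta$ we have $z\mu(\kappa)=1$ and
\[
\eta=\Re L(\kappa)=\Re L(r)+O(|\eta|/r).
\]
Hence $r^{3/2-n}\lesssim\eta\lesssim\log r$. The corresponding $\rho$ lies in $D_\pm$, and $\Re\lambda\gtrsim r^{1/2}$ by~\eqref{eqn:ReLambda}. By (i) and~\eqref{eqn:Factor}, $\det\Mt\approx0$ at these points.

(iii) By (W2), $|\mu_k(r)|\leq1+Cr^{1-n}$. In particular $\deg\mu_k\leq0$, so $\mu_k'=O(r^{-3/2})$. Therefore
\[
|z\mu_k(\kappa)|\leq e^{-\eta}\left(1+Cr^{1-n}+C'\eta r^{-3/2}\right)\leq e^{-\eta/2},
\]
provided $r$ and $\eta r^{n-1}$ are large. This is ensured by taking $\gamma_0$ large. The product in (i) has at most two factors, each of modulus $\gtrsim\min(\eta,1)\geq r^{1-n}$. The error in (i) is smaller than any power of $r$, and the estimate follows.
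\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir1} G. D. Birkhoff, \emph{On the asymptotic character of the solutions of certain linear differential equations containing a parameter}, Trans. Amer. Math. Soc. \textbf{9} (1908), 219--231.

\bibitem{Bir2} G. D. Birkhoff, \emph{Boundary value and expansion problems of ordinary linear differential equations}, Trans. Amer. Math. Soc. \textbf{9} (1908), 373--395.

\bibitem{Cha} J. Chazarain, \emph{Probl\`emes de Cauchy abstraits et applications \`a quelques probl\`emes mixtes}, J. Funct. Anal. \textbf{7} (1971), 386--446.

\bibitem{FP} A. S. Fokas and B. Pelloni, \emph{Two-point boundary value problems for linear evolution equations}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 521--543.

\bibitem{Fre} G. Freiling, \emph{Irregular boundary value problems}, Results Math. \textbf{62} (2012), 265--294.

\bibitem{Gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

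\bibitem{Gom} A. M. Gomilko, \emph{Conditions on the generator of a uniformly bounded $C_0$-semigroup}, Funct. Anal. Appl. \textbf{33} (1999), 294--296.

\bibitem{HM} A. Hussein and D. Mugnolo, \emph{Laplacians with point interactions -- expected and unexpected spectral properties}, arXiv:1906.00475.

\bibitem{Kim} T. Kim, \emph{Strict condition for the $L^2$-wellposedness of fifth and sixth order dispersive equations}, arXiv:2410.15104.

\bibitem{Loc} J. Locker, \emph{Eigenvalues and completeness for regular and simply irregular two-point differential operators}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~911.

\bibitem{Min1} A. Minkin, \emph{Regularity of dissipative operators}, arXiv:math/9909092.

\bibitem{Min2} A. Minkin, \emph{Spectrality of ordinary differential operators}, arXiv:math/0409181.

\bibitem{Miz} R. Mizuhara, \emph{The initial value problem for third and fourth order dispersive equations in one space dimension}, Funkcial. Ekvac. \textbf{49} (2006), 1--38.

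\bibitem{Nai} M. A. Naimark, \emph{Linear differential operators}, Parts I and II, Ungar, 1967--1968.

\bibitem{Pel} B. Pelloni, \emph{Well-posed boundary value problems for linear evolution equations on a finite interval}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 361--382.

\bibitem{SF} D.-H. Shi and D.-X. Feng, \emph{Characteristic conditions of the generation of $C_0$ semigroups in a Hilbert space}, J. Math. Anal. Appl. \textbf{247} (2000), 356--376.

\bibitem{SS} E. A. Shiryaev and A. A. Shkalikov, \emph{Regular and completely regular differential operators}, arXiv:0707.0850.

\bibitem{Shk} A. A. Shkalikov, \emph{On the basis property of the eigenfunctions of an ordinary differential operator}, Uspekhi Mat. Nauk \textbf{34} (1979), no.~5, 235--236.

\bibitem{Smi1} D. A. Smith, \emph{Well-posed two-point initial-boundary value problems with arbitrary boundary conditions}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 473--496; arXiv:1104.5571.

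\bibitem{Smi2} D. A. Smith, \emph{Well-posedness and conditioning of 3rd and higher order two-point initial-boundary value problems}, arXiv:1212.5466.

\bibitem{Was} W. Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\end{thebibliography}

\end{document}
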